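# An elementary proof of the Karmakar–Wolansky theorem on multi-species Keller–Segel free energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Karmakar and Wolansky on lower bounds and minimizers for the Keller–Segel free energy of several populations. The lower bound and both existence statements follow from one inequality, proved using the level sets of the densities. The proof needs no Hardy–Littlewood–Sobolev (HLS) or Moser–Trudinger inequality, no rearrangement, and no PDE theory.

## 1. Statement and background

Let $I=\{1,\dots,n\}$, let $A=(a_{ij})$ be symmetric with $a_{ij}\ge0$, and let $\beta_i>0$ and $v_i\in\mathbb R^2$. Let $\Gamma$ be the set of tuples $\rho=(\rho_i)_{i\in I}$ of nonnegative functions on $\mathbb R^2$ with
$$\int\rho_i=\beta_i,\qquad \int|x|^2\rho_i<\infty,\qquad \int\rho_i\ln\rho_i<\infty .$$
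The free energy is
$$F_v(\rho)=\sum_i\int\rho_i\ln\rho_i+\frac1{4\pi}\sum_{i,j}a_{ij}\iint\rho_i(x)\ln|x-y|\,\rho_j(y)\,dx\,dy+\frac12\sum_i\int|x-v_i|^2\rho_i .$$
For $J\subseteq I$ put $\Lambda_J=\sum_{i\in J}\beta_i\big(8\pi-\sum_{j\in J}a_{ij}\beta_j\big)$, so that $\Lambda_\emptyset=0$. We assume throughout:

> **(H)** $\Lambda_J\ge0$ for all $J$. If $\Lambda_J=0$, then $a_{ii}+\Lambda_{J\setminus\{i\}}>0$ for all $i\in J$.

Call $\beta$ *subcritical* if $\Lambda_J>0$ for all $J\ne\emptyset$. Call it *critical* if $\Lambda_I=0$ and $\Lambda_J>0$ for all $J\neq\emptyset,I$. Let $d=\max_{i,j}|v_i-v_j|$.

**Theorem.** *Assume* (H).

- **(a)** *$F_v$ is bounded below on $\Gamma$, by a constant independent of $v$.*
- **(b)** *If $\beta$ is subcritical, then $F_v$ has a minimizer in $\Gamma$ for every $v$.*
- **(c)** *If $\Lambda_I=0$ and $v_1=\dots=v_n$, then $F_v$ has no minimizer in $\Gamma$.*
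- **(d)** *If $\beta$ is critical, there is $d_0=d_0(A,\beta)>0$ such that $F_v$ has a minimizer in $\Gamma$ whenever $d\ge d_0$.*

This contains the main theorem of Karmakar and Wolansky [KW, Theorem 1.1], including all borderline cases of (H). They prove (d) for $n=2$ and remark that it extends to larger $n$.

### Previous results

The scalar logarithmic HLS inequality, in sharp form, is due to Carlen–Loss [CL] and Beckner [B]. The version for systems, with the optimal condition (H), is due to Shafrir and Wolansky [SW1], following Chipot, Shafrir and Wolansky [CSW]. A second proof [SW2] reduces it to a two-function inequality by linear programming.

The proof in [KW] builds on this theory:

- Part (a) uses symmetric rearrangement and the one-dimensional estimates of [SW1].
- Part (b) adds asymptotics of Newtonian potentials and an elliptic compactness theorem for $L\ln L$ data.
- Part (d) uses approximation by subcritical masses, convergence of the infima, a blow-up analysis, and the mass identity for entire solutions of Liouville systems.

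I know of no later proof that dispenses with the inequality for systems. My account of the literature other than [KW] is from memory.

### What is new

The contribution is the proof. We bound the interaction $-\ln|x-y|^2$ by the smaller of the two log-densities at $x$ and $y$, up to a controlled error. This gives a lower bound for $F_v$ with explicit nonnegative remainders (Proposition 3). Parts (a), (b) and (d) are read off from those remainders. In particular, the critical case is handled by direct minimization, and the Shafrir–Wolansky inequality comes out as a consequence.

Beyond basic integration theory we use three textbook facts, all only in Lemma 4.

1. *Dunford–Pettis.* A sequence of probability densities with $\int f\ln_+f$ and $\int|x|^2f$ bounded has a subsequence converging weakly in $L^1$.
2. *Mazur.* A convex, norm lower semicontinuous functional on a closed convex subset of $L^1$ is weakly lower semicontinuous.
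3. If two sequences of probability measures on $\mathbb R^2$ converge weakly, their products converge weakly to the product of the limits.

Several ideas are borrowed. The dilation in (c) and the test function in (d) are from [KW]. The polynomial $Q$ below appears in [CSW, SW1], evaluated at radial cumulative masses. Slicing by level sets is classical for the HLS inequality [LL, §4.3]. The random set in Lemma 1 is the usual multilinear extension of a set function. The principle that separated mass improves such inequalities goes back to Aubin and to Chen–Li [ChL].

## 2. Notation and elementary bounds

The letter $C$ denotes constants depending only on $A$ and $\beta$. Put
$$c_{ij}=\frac{a_{ij}\beta_i\beta_j}{8\pi},\qquad \lambda_J=\frac{\Lambda_J}{8\pi}=\sum_{i\in J}\beta_i-\sum_{i,j\in J}c_{ij}.$$

Given $\rho\in\Gamma$, let $f_i=\rho_i/\beta_i$. Take independent random points $X_1,\dots,X_n,X_1',\dots,X_n'$, where $X_i$ and $X_i'$ have density $f_i$. With $\ln_+=\max(\ln,0)$, define
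$$U_i=\ln_+f_i(X_i),\qquad U_i'=\ln_+f_i(X_i'),\qquad Z_{ij}=-\ln|X_i-X_j'|^2,$$
$$m_i(t)=\mathbb P(U_i>t),\qquad h_i=\mathbb EU_i=\int_0^\infty m_i(t)\,dt,\qquad M=\sum_i\beta_i\,\mathbb E|X_i-v_i|^2 .$$
Then
$$F_v(\rho)=\sum_i\beta_i\ln\beta_i+\sum_i\beta_i\int f_i\ln f_i-\sum_{i,j}c_{ij}\,\mathbb EZ_{ij}+\frac M2. \tag{1}$$

**Entropy.** For $s,V\ge0$ we have the standard bound
$$s\ln s+sV+e^{-V}\ \ge\ s\ln_+s. \tag{2}$$
This is clear for $s\ge1$. For $s<1$ it follows from $\min_s(s\ln s+sV)=-e^{-V-1}$. Take $s=f_i(x)$ and $V=|x-v_i|^2/4$. We see that the negative part of $f_i\ln f_i$ is integrable, that $h_i<\infty$, and that
$$\sum_i\beta_i\int f_i\ln f_i+\frac M4\ \ge\ \sum_i\beta_ih_i-C. \tag{3}$$

**Interaction.** For all $a,b\in\mathbb R$,
$$\mathbb P(U_i\le a,\ Z_{ij}>b)\le\pi e^{a-b}. \tag{4}$$
Indeed, given $X_j'$, this event places $X_i$ in a disc of area $\pi e^{-b}$, at a point where $f_i\le e^a$. By symmetry, (4) also holds with $U_j'$ in place of $U_i$.

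For $t>0$, Markov's inequality gives $\mathbb P(U_i>t,\,U_j'>t)\le h_ih_j/t^2$. Combining this with (4), and applying Markov's inequality to the event $Z_{ij}<-2t$, we get
$$\mathbb P(|Z_{ij}|>2t)\le\frac{h_ih_j}{t^2}+2\pi e^{-t}+e^{-2t}\,\mathbb E|X_i-X_j'|^2. \tag{5}$$
In particular, every term in (1) is finite.

## 3. The main inequality

For $m\in[0,1]^n$ let
$$Q(m)=\sum_i\beta_im_i-\sum_{i,j}c_{ij}m_im_j .$$

**Lemma 1.** *There is $\delta=\delta(A,\beta)>0$ such that, for all $m\in[0,1]^n$ and $i,j\in I$:*

- (i) $Q(m)\ge\delta\,m_i(1-m_i)$;
- (ii) $Q(m)\ge\delta\,m_i$ *if $\beta$ is subcritical;*
- (iii) $Q(m)\ge\delta\,m_i(1-m_j)$ *if $\beta$ is critical.*

*Proof.* Let $S\subseteq I$ be a random set containing each $k$ independently with probability $m_k$. Expanding $\mathbb E\lambda_S$ gives
$$Q(m)=\mathbb E\lambda_S+\sum_kc_{kk}\,m_k(1-m_k).$$
Since all $\lambda_J\ge0$,
$$\mathbb E\lambda_S=\mathbb E\big[m_i\lambda_{S\cup\{i\}}+(1-m_i)\lambda_{S\setminus\{i\}}\big]\ge m_i(1-m_i)\,\mathbb E\big[\lambda_{S\cup\{i\}}+\lambda_{S\setminus\{i\}}\big].$$
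Hence
$$Q(m)\ge m_i(1-m_i)\min_{J\ni i}\big(\lambda_J+\lambda_{J\setminus\{i\}}+c_{ii}\big).$$
The minimum is positive by (H). This proves (i), and also (iii) for $i=j$.

For the remaining cases use $Q(m)\ge\mathbb E\lambda_S$. If $\beta$ is subcritical, then $\lambda_S>0$ on the event $\{i\in S\}$, which has probability $m_i$. If $\beta$ is critical and $i\ne j$, then $\lambda_S>0$ on the event $\{i\in S,\ j\notin S\}$, which has probability $m_i(1-m_j)$. Since $\lambda_S$ takes finitely many values, (ii) and (iii) follow. ∎

**Lemma 2.** *For every $\varepsilon>0$ and all $i,j$,*
$$\mathbb E(Z_{ij}-U_i)_+\le2\varepsilon\int_0^\infty m_i(t)\big(1-m_i(t)\big)\,dt+\pi e\Big(1+\frac2\varepsilon\Big).$$

*Proof.* Fix $u\in\mathbb R$ and $s>0$. By (4), for every $a\in\mathbb R$,
$$\mathbb P(Z_{ij}-U_i>s,\ a\le U_i\le a+1)\le\mathbb P(U_i\le a+1,\ Z_{ij}>a+s)\le\pi e^{1-s}.$$
The interval $[u-s/\varepsilon,\,u+s/\varepsilon]$ can be covered by at most $1+2s/\varepsilon$ unit intervals. Therefore
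$$\mathbb P(Z_{ij}-U_i>s)\le\mathbb P(\varepsilon|U_i-u|>s)+\pi e^{1-s}(1+2s/\varepsilon).$$
Integrating over $s>0$ gives
$$\mathbb E(Z_{ij}-U_i)_+\le\varepsilon\,\mathbb E|U_i-u|+\pi e(1+2/\varepsilon).$$
Now average $u$ over the law of $U_i'$, and use
$$\mathbb E|U_i-U_i'|=2\int_0^\infty\mathbb P(U_i'\le t<U_i)\,dt=2\int_0^\infty m_i(1-m_i)\,dt.\qquad∎$$

Put $W_{ij}=\min(U_i,U_j')$ and define
$$D=\int_0^\infty Q\big(m_1(t),\dots,m_n(t)\big)\,dt,\qquad R=\sum_{i,j}c_{ij}\,\mathbb E\big[W_{ij}\mathbf 1_{\{|X_i-X_j'|\ge1\}}\big].$$
Clearly $R\ge0$, and $D\ge0$ by Lemma 1(i). By independence $\mathbb P(W_{ij}>t)=m_i(t)m_j(t)$, so
$$D=\sum_i\beta_ih_i-\sum_{i,j}c_{ij}\,\mathbb EW_{ij}<\infty. \tag{6}$$

**Proposition 3.** *For all $v$ and all $\rho\in\Gamma$,*
$$\boxed{\,F_v(\rho)\ \ge\ \frac D2+R+\frac M4-C.\,} \tag{7}$$

*Proof.* Pointwise,
$$Z_{ij}\le W_{ij}-W_{ij}\mathbf 1_{\{|X_i-X_j'|\ge1\}}+(Z_{ij}-U_i)_++(Z_{ij}-U_j')_+ . \tag{8}$$
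Indeed, if $|X_i-X_j'|\ge1$, the left side is nonpositive and the right side is nonnegative. Otherwise, use that $W_{ij}$ equals $U_i$ or $U_j'$.

The pair $(Z_{ij},U_j')$ has the same law as $(Z_{ji},U_j)$. So by Lemmas 2 and 1(i), each of the last two terms of (8) has expectation at most $2\varepsilon D/\delta+\pi e(1+2/\varepsilon)$. Multiply (8) by $c_{ij}$, sum, take expectations and use (6):
$$\sum_i\beta_ih_i-\sum_{i,j}c_{ij}\,\mathbb EZ_{ij}\ \ge\ D+R-2\Big(\sum_{i,j}c_{ij}\Big)\Big(\frac{2\varepsilon D}\delta+\pi e\Big(1+\frac2\varepsilon\Big)\Big).$$
Choose $\varepsilon=\varepsilon(A,\beta)>0$ with $8\varepsilon\sum_{i,j}c_{ij}\le\delta$. The right side is then at least $D/2+R-C$. Together with (1) and (3), this gives (7). ∎

## 4. Proof of the theorem

We first record the usual direct method.

**Lemma 4.** *Fix $v$. If $M$ and all $h_i$ are bounded along a minimizing sequence, then $F_v$ has a minimizer in $\Gamma$.*

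*Proof.* By Dunford–Pettis, along a subsequence each $f_i$ converges weakly in $L^1$. The limits are probability densities. With $V=|x-v_i|^2/2$, consider the functionals
$$\int f\ln_+f,\qquad\int Vf,\qquad\int\big(f\ln f+Vf+e^{-V}\big)$$
on nonnegative $f\in L^1$. Their integrands are convex and continuous in $f$, and nonnegative by (2). By Fatou's lemma and Mazur's theorem, they are weakly lower semicontinuous. The first two show that the limit tuple $(\beta_if_i)$ lies in $\Gamma$. The third shows that the sum of the entropy and moment terms in (1) is lower semicontinuous along the subsequence.

It remains to check that $\mathbb EZ_{ij}$ passes to the limit. The truncation of $-\ln|x-y|^2$ to $[-N,N]$ is bounded and continuous, and the laws of $(X_i,X_j')$ converge weakly. So the truncated expectations converge. The truncation error is at most $\int_N^\infty\mathbb P(|Z_{ij}|>s)\,ds$. By (5) this is $O(1/N)$, uniformly along the sequence and for the limit. Thus $\mathbb EZ_{ij}$ converges to its value at the limit, and the limit is a minimizer. ∎

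**Proof of (a).** This follows from (7), since $D,R,M\ge0$. ∎

Inequality (7) also shows that $D$, $R$ and $M$ are bounded along every minimizing sequence. By Lemma 4, to prove (b) and (d) it suffices to bound the $h_i$.

**Proof of (b).** Integrating Lemma 1(ii) over $t>0$ gives $h_i\le D/\delta$. ∎

**Proof of (c).** After a translation, all $v_i=0$. Given $\rho\in\Gamma$, replace each $\rho_i(x)$ by $4\rho_i(2x)$. The new tuple lies in $\Gamma$. Each $\int f_i\ln f_i$ and each $\mathbb EZ_{ij}$ increases by $\ln4$, and $M$ is divided by $4$. By (1), the energy changes by
$$\lambda_I\ln4-\tfrac38M=-\tfrac38M<0 .$$
So $\rho$ is not a minimizer. ∎

**Proof of (d).** *Step 1: two interacting species stay apart.* For $J\ne\emptyset,I$, criticality gives
$$2\sum_{k\in J,\ l\notin J}c_{kl}=\lambda_J+\lambda_{I\setminus J}-\lambda_I>0.$$
So the graph on $I$ whose edges are the pairs with $c_{kl}>0$ is connected. Along a path joining two indices that realize $d>0$, we find $k\neq l$ with
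$$c_{kl}>0,\qquad|v_k-v_l|\ge d/n.$$

Taking each $f_i$ uniform on the unit disc centred at $v_i$ shows that $\inf_\Gamma F_v\le C\ln(2+d)$. Choose a minimizing sequence with $F_v\le\inf_\Gamma F_v+1$. By (7), it satisfies $M\le C\ln(2+d)$.

Let $G$ be the event $\{|X_k-X_l'|\ge1\}$. Outside $G$ we have $|X_k-v_k|+|X_l'-v_l|>d/n-1$. For $d>n$, Chebyshev's inequality therefore gives
$$1-\mathbb P(G)\le\frac{C\ln(2+d)}{(d/n-1)^2}.$$
Hence there is $d_0=d_0(A,\beta)$ such that, for $d\ge d_0$, we have $\mathbb P(G)\ge\frac12$ along the whole sequence.

*Step 2: the entropy bound.* For every $t>0$, a union bound gives
$$\tfrac12\le\mathbb P\big(G\cap\{W_{kl}>t\}\big)+\big(1-m_k(t)\big)+\big(1-m_l(t)\big).$$
Multiply by $m_i(t)\le1$, apply Lemma 1(iii) to the last two terms, and integrate over $t>0$. For every $i$ we obtain
$$\frac{h_i}2\le\mathbb E[W_{kl}\mathbf 1_G]+\frac{2D}\delta\le\frac R{c_{kl}}+\frac{2D}\delta .$$
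The right side is bounded along the sequence, so Lemma 4 gives a minimizer. ∎

**Remark.** Suppose $\Lambda_I=0$ and $v=0$. Iterating the dilation in (c) leaves $F_0-M/2$ unchanged and sends $M$ to $0$. So (a) gives $F_0-M/2\ge-C$ on $\Gamma$. This is the planar logarithmic HLS inequality for systems of [SW1] on this class, which the argument above therefore also proves.
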